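\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\numberwithin{equation}{section}

\title[A direct construction of the normal form]{A direct construction
of the normal form for second order differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only the basic theorems on ordinary differential equations, we give
a short proof of the Kossovskiy--Zaitsev normal form theorem for second
order ODEs under point transformations. We show that the inverse of a
normalizing transformation is determined by its Cauchy data on a line,
and that the only condition on these data is a second order system of
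four ODEs. This gives existence, uniqueness and the five parameters
together, in the smooth, real-analytic and holomorphic cases alike.
Neither formal power series nor manifolds of solutions are used.

The {\em chains} of the equation are obtained as a by-product.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview of the problem}
This paper gives an elementary construction of the complete normal form
of an ordinary differential equation (ODE)
\begin{equation}\label{ODE}
y''=F(x,y,y')
\end{equation}
under {\em point transformations}, that is, under local changes of the
coordinates $(x,y)$.

Let $\K=\mathbb R$ or $\mathbb C$. We fix one of the three classes
$C^\infty$, real-analytic or holomorphic, and call its members
{\em regular}. The function $F$ is regular in a neighborhood $U$ of a point
$J_0=(x_0,y_0,u_0)$ of the jet space $J^1(\K,\K)$, in which $u$ stands
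for $y'$. Maps and curves are understood as germs. For a monomial $m$,
the symbol $O(m)$ denotes the product of $m$ and a regular function.

The study of \eqref{ODE} up to point transformations goes back to Lie
\cite{lie}, Tresse \cite{tresse} and Cartan \cite{cartan}. Arnold
\cite[\S6]{arnold} found a partial normal form, which still admits an
infinite-dimensional family of coordinate changes. Kossovskiy and Zaitsev
\cite{KZ} established a smooth and convergent normal form in which only
five parameters remain. Ottazzi and Schmalz \cite{OS} arrived at it
independently. As pointed out in \cite{FHM}, its Taylor series version
can be traced to Tresse.

The proofs in \cite{KZ} and \cite{OS}, which are the ones known to us,
both follow Chern and Moser \cite{CM}. They replace the ODE by its
manifold of solutions, a hypersurface in a four-dimensional space, and
normalize this hypersurface formally by means of a homological operator.
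They then realize the normal form by a succession of coordinate changes
along a specially chosen curve, called a chain, and translate the result
back to the ODE. We work with the ODE alone, and need no formal theory
and no prior construction of chains.

\subsection{The complete normal form}
A point transformation $H=(f,g)$ acts on the jet space by its prolongation
\begin{equation}\label{prolong}
H^{(1)}(x,y,u)=\Bigl(f,\ g,\ \frac{g_x+ug_y}{f_x+uf_y}\Bigr).
\end{equation}
We denote the new coordinates by $(X,Y)$ and the new jet coordinate by
$P$. Let $\Pi_0$ be the contact plane $\{dy=u_0\,dx\}$ at $J_0$. Our goal
is the following result, which is Theorem~1 of \cite{KZ}.

\begin{theorem}[Kossovskiy--Zaitsev]\label{main}
For every regular ODE \eqref{ODE} there is a regular point transformation
$H=(f,g)$ which takes $J_0$ to the origin and \eqref{ODE} to an equation
\begin{equation}\label{NF}
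Y''=N(X,Y,Y'),\qquad N(X,Y,P)=O(X^2P^2)+O(P^4).
\end{equation}
Such a transformation is uniquely determined by $dH^{(1)}|_{\Pi_0}$ and
the $2$-jet of $H^{(1)}$ at $J_0$ along any given curve transverse to
$\Pi_0$. In any coordinates in which $J_0=0$, the values
\begin{equation}\label{param}
s=f_x(0),\quad t=g_y(0),\quad \alpha=f_y(0),\quad
\beta=f_{xx}(0),\quad r=g_{yy}(0)
\end{equation}
define a bijection from the set of all such $H$ onto
$\{(s,t,\alpha,\beta,r)\in\K^5:\ st\neq0\}$.
\end{theorem}

\begin{remark}
The $2$-jet along a transverse curve is how we read the term ``transverse
second order derivative'' of \cite{KZ}. The first transverse derivative
has to be included. Indeed, all the shears $H=(x+\alpha y,y)$ preserve
the equation $y''=0$, and all of them satisfy
$dH^{(1)}|_{\Pi_0}=\mathrm{Id}$ and $\partial_y^2H^{(1)}=0$.
\end{remark}

By a {\em chain} through $J_0$ we mean the preimage of the line
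$\{X=P=0\}$ under $H^{(1)}$, where $H$ is any transformation as in
Theorem~\ref{main}. By definition, chains are regular curves and are
invariant under point transformations. The proof also recovers their
basic property, found in \cite{KZ}.

\begin{corollary}\label{chains}
The chains through $J_0$ are transverse to $\Pi_0$, and every transverse
direction at $J_0$ is tangent to exactly one of them.
\end{corollary}

\subsection{Overview of the proof}
Our unknown is the {\em inverse} $h=H^{-1}$. In Section~2 we rewrite
\eqref{NF} as two vector equations. The first expresses $h_{XX}$ and must
hold identically. The second expresses $h_{YY}$ and must hold only modulo
$X^2$. In Section~3 we show that, in the presence of the first equation,
the second is a system of ODEs for the {\em Cauchy data}
\begin{equation}\label{cauchy}
\gamma(Y)=h(0,Y),\qquad v(Y)=h_X(0,Y).
\end{equation}
This is the key point, and it comes down to the invertibility of a linear
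map with eigenvalues $1$ and $-3$. In Section~4 we solve the first
equation with arbitrary Cauchy data by an explicit formula, and the
theorem follows.

We use three standard facts, each valid in all three classes: Taylor's
formula with regular remainder, the inverse function theorem, and the
theorem that an initial value problem for a regular system of ODEs in
solved form has a unique local solution, which is regular jointly in the
variable and the initial data.

Several ingredients come from earlier work. The transformation rule in
Section~2 is classical; for $F$ cubic in $y'$, our two equations, both
imposed identically, are a form of the system behind Lie's linearization
test \cite{lie}. The idea of building normal coordinates around a curve
that solves an ODE is due to Chern and Moser \cite{CM}. The two
substitutions in Section~4 have counterparts in \cite{arnold,KZ,OS}.
Olver, Sabzevari and Valiquette \cite{OSV} treat general analytic normal
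forms as solutions of initial value problems, using moving frames and the
Cartan--K\"ahler theorem. Foo, Heyd and Merker \cite{FHM} normalize
analytic equations \eqref{ODE} directly, for the smaller group of
fibre-preserving maps.

\section{Equations for a normal chart}

After the affine change $(x,y)\mapsto(x-x_0,\ y-y_0-u_0(x-x_0))$ we may
assume that $J_0=0$. Call a regular diffeomorphism of $(\K^2,0)$
{\em admissible} if its Jacobian matrix at $0$ is upper triangular. By
\eqref{prolong}, these are the point transformations that fix the origin
of the jet space, and they form a group. Call an admissible map
$(x,y)=h(X,Y)$ a {\em normal chart} if $H=h^{-1}$ takes \eqref{ODE} to
the form \eqref{NF}. We write vectors of $\K^2$ as $z=(z_1,z_2)$ and put
$[z,w]=z_1w_2-z_2w_1$.

Let $h$ be any admissible map, and let $Y''=N(X,Y,Y')$ be the equation
\eqref{ODE} written in the coordinates $(X,Y)$. A curve $z(X)$ with
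$z_1'\neq0$ traces the graph of a solution of \eqref{ODE} if and only if
$[z',z'']=(z_1')^3F(z,z_2'/z_1')$. For $z(X)=h(X,Y(X))$ and $P=Y'$ we have
\[
z'=w:=h_X+Ph_Y,\qquad z''=h_{XX}+2Ph_{XY}+P^2h_{YY}+Y''h_Y.
\]
Since $[w,h_Y]=[h_X,h_Y]$, we obtain the transformation rule
\begin{equation}\label{rule}
[h_X,h_Y]\,N=w_1^3\,F(h,w_2/w_1)-[w,\ h_{XX}+2Ph_{XY}+P^2h_{YY}].
\end{equation}

Let $\lambda,\mu$ be the linear forms dual to the basis $h_X,h_Y$, so that
\[
z=\lambda(z)h_X+\mu(z)h_Y,\qquad
[w,z]=[h_X,h_Y]\bigl(\mu(z)-P\lambda(z)\bigr)
\qquad(z\in\K^2).
\]
Put $G=w_1^3F(h,w_2/w_1)/[h_X,h_Y]$, and denote by $N_l$ and $G_l$ the
coefficients of $P^l$ in the Taylor expansions of $N$ and $G$ at $P=0$.
Then \eqref{rule} gives
\begin{align*}
N_0&=G_0-\mu(h_{XX}), & N_1&=G_1+\lambda(h_{XX})-2\mu(h_{XY}),\\
N_3&=G_3+\lambda(h_{YY}), & N_2&=G_2-\mu(h_{YY})+2\lambda(h_{XY}).
\end{align*}
With $A=G_0h_Y-G_1h_X$ and $B=G_2h_Y-G_3h_X$, the two rows become
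\begin{equation}\label{rows}
\begin{aligned}
N_1h_X-N_0h_Y&=h_{XX}-2\mu(h_{XY})h_X-A,\\
N_3h_X-N_2h_Y&=h_{YY}-2\lambda(h_{XY})h_Y-B.
\end{aligned}
\end{equation}

Note that {\em $A,B,\lambda,\mu$ involve no second derivatives of $h$}.
More precisely, they are the values at $(h,h_X,h_Y)$ of regular
functions, determined by $F$ alone, on the open set
\[
\Omega=\bigl\{(z,v,e)\in(\K^2)^3:\ v_1\neq0,\ \ [v,e]\neq0,\ \
(z,v_2/v_1)\in U\bigr\}.
\]

By Taylor's formula, \eqref{NF} holds if and only if $N_0=N_1=0$ and
$N_2,N_3=O(X^2)$. Hence \eqref{rows} yields the following.

\begin{proposition}\label{equations}
An admissible map $h$ is a normal chart if and only if
\begin{align}
h_{XX}&=2\mu(h_{XY})\,h_X+A,\label{I}\\
h_{YY}&=2\lambda(h_{XY})\,h_Y+B+O(X^2).\label{II}
\end{align}
Equation \eqref{I} by itself is equivalent to $N_0=N_1=0$.
\end{proposition}

\section{Canonical curves}

We now turn \eqref{II} into a condition on the curve $\gamma$ and the
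vector field $v$ along it.

\begin{proposition}\label{curves}
There is a regular map $\Psi:\Omega\times\K^2\to\K^4$, determined by $F$
alone, with the following property. An admissible solution $h$ of
\eqref{I} satisfies \eqref{II} if and only if its Cauchy data
\eqref{cauchy} satisfy
\begin{equation}\label{system}
(\gamma'',v'')=\Psi(\gamma,v,\gamma',v').
\end{equation}
\end{proposition}

\begin{proof}
Put $E=h_{YY}-2\lambda(h_{XY})h_Y-B$. Condition \eqref{II} says that
$E=E_X=0$ on the line $X=0$.

Below, dots stand for regular functions of
\begin{equation}\label{lower}
(h,h_X,h_Y,h_{XY},h_{YY})\in\Omega\times\K^2\times\K^2
\end{equation}
that are determined by $F$ alone. By \eqref{I}, the derivative $h_{XX}$
is such a function. By the chain rule, so are the derivatives of
$A,B,\lambda,\mu$ with respect to $X$ and $Y$. Differentiating \eqref{I}
in $Y$, we therefore get
\[
h_{XXY}=2\mu(h_{XYY})h_X+\cdots,\qquad\text{hence}\qquad
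\lambda(h_{XXY})=2\mu(h_{XYY})+\cdots.
\]
It follows that
\[
E_X=h_{XYY}-2\lambda(h_{XXY})h_Y+\cdots=T(h_{XYY})-R,
\]
where $R$ is a function of \eqref{lower} of the same kind, and
\[
T(z)=z-4\mu(z)h_Y.
\]
Since $T(h_X)=h_X$ and $T(h_Y)=-3h_Y$, the linear map $T$ is invertible,
with $T^{-1}(z)=z-\frac43\mu(z)h_Y$.

On the line $X=0$ the list \eqref{lower} equals
$(\gamma,v,\gamma',v',\gamma'')$, and $h_{XYY}=v''$. So the conditions
$E=0$ and $E_X=0$ on this line read
\[
\gamma''=2\lambda(v')\gamma'+B,\qquad
v''=T^{-1}\bigl(R(\gamma,v,\gamma',v',\gamma'')\bigr),
\]
where $\lambda,B,T$ are evaluated at $(\gamma,v,\gamma')$. Substituting
the first equation into the second, we obtain an equivalent system of
the form \eqref{system}.
\end{proof}

\section{Existence and uniqueness of a normalizing transformation}

It remains to solve \eqref{I}. The Cauchy data of an admissible map
satisfy
\begin{equation}\label{adm}
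\gamma(0)=0,\qquad v_2(0)=0,\qquad v_1(0)\,\gamma_2'(0)\neq0.
\end{equation}

\begin{proposition}\label{extension}
Any regular germs $\gamma,v$ with \eqref{adm} are the Cauchy data of
exactly one admissible solution $h$ of \eqref{I}.
\end{proposition}

\begin{proof}
By Proposition~\ref{equations}, we have to achieve $N_0=0$ and $N_1=0$.

\smallskip
\noindent{\bf 1. Straightening a family of solutions.}
For small $Y$, let $y=\varphi(x,Y)$ be the solution of \eqref{ODE} whose
graph passes through $\gamma(Y)$ in the direction $v(Y)$. The function
$\varphi$ is regular. Put
\[
k(X,Y)=\bigl(x,\varphi(x,Y)\bigr),\qquad\text{where}\quad
x=\gamma_1(Y)+Xv_1(Y).
\]
The map $k$ has Cauchy data $(\gamma,v)$, so it is admissible by
\eqref{adm}. Let $Y''=M(X,Y,Y')$ be the equation \eqref{ODE} written in
the chart $k$, and let $M_1=M_P|_{P=0}$.

Now let $h$ be any admissible map with Cauchy data $(\gamma,v)$. The
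condition $N_0=0$ means that the constants solve $Y''=N$, that is, that
each curve $X\mapsto h(X,Y)$ lies on the graph of a solution of
\eqref{ODE}. By uniqueness, this solution can only be $\varphi(\cdot,Y)$.
So $N_0=0$ if and only if $h^{-1}\circ k$ preserves the coordinate $Y$.
Thus the admissible maps with Cauchy data $(\gamma,v)$ and $N_0=0$ are
exactly the maps $h=k\circ\sigma^{-1}$, where
\begin{equation}\label{sigma}
\sigma(X,Y)=\bigl(\xi(X,Y),Y\bigr),\qquad \xi(0,Y)=0,\qquad \xi_X(0,Y)=1,
\end{equation}
and $\xi$ is regular.

\smallskip
\noindent{\bf 2. Choosing the parameter along the solutions.}
For such an $h$, the equation $Y''=M$ is the equation $Y''=N$ written in
the chart $\sigma$. The rule \eqref{rule}, with $(\sigma,N,M)$ in place
of $(h,F,N)$, reads
\[
\xi_XM=(\xi_X+P\xi_Y)^3\,N\Bigl(\xi,Y,\frac{P}{\xi_X+P\xi_Y}\Bigr)
+P\bigl(\xi_{XX}+2P\xi_{XY}+P^2\xi_{YY}\bigr).
\]
As $N_0=0$, comparing the coefficients of $P$ gives
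\[
\xi_XM_1=\xi_X^2\,N_1(\xi,Y)+\xi_{XX}.
\]
Hence $N_1=0$ if and only if $\xi_{XX}=M_1\xi_X$. With the initial values
in \eqref{sigma}, this linear ODE has the unique solution
\[
\xi(X,Y)=\int_0^X\exp\Bigl(\int_0^\rho M_1(\tau,Y)\,d\tau\Bigr)\,d\rho,
\]
which is regular.
\end{proof}

\begin{theorem}\label{charts}
For every invertible upper triangular $2\times2$ matrix $L$ and all
$a,b\in\K$, there is exactly one normal chart $h$ with
\begin{equation}\label{data}
dh(0)=L,\qquad h_{XY}(0)=a\,h_X(0)+b\,h_Y(0).
\end{equation}
\end{theorem}

\begin{proof}
By Propositions~\ref{equations}, \ref{curves} and \ref{extension}, taking
Cauchy data is a bijection from the normal charts onto the solutions of
\eqref{system} that satisfy \eqref{adm}. The conditions \eqref{data} and
$h(0)=0$ prescribe precisely the initial values
\[
(\gamma,v,\gamma',v')(0)=(h,h_X,h_Y,h_{XY})(0).
\]
These values lie in $\Omega\times\K^2$ and satisfy \eqref{adm}. The
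initial value problem for \eqref{system} has a unique solution, and this
solution is regular.
\end{proof}

To obtain the main theorem, we only have to express $L,a,b$ in terms of
$H=h^{-1}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Existence is contained in Theorem~\ref{charts}. Let $h$ be the normal
chart with the data \eqref{data}, and let $H=(f,g)=h^{-1}$. All
derivatives below are taken at the origin. We have
\[
dH=L^{-1}=\begin{pmatrix}s&\alpha\\0&t\end{pmatrix},
\]
so choosing $L$ is the same as choosing $s,t,\alpha$ with $st\neq0$.
By \eqref{I}, \eqref{II} and \eqref{data},
\[
h_{XX}=2b\,h_X+A,\qquad h_{XY}=a\,h_X+b\,h_Y,\qquad h_{YY}=2a\,h_Y+B,
\]
where $A$ and $B$ now depend only on $F$ and $L$. In other words,
\[
d^2h(W,W)=2(bW_1+aW_2)\,LW+W_1^2A+W_2^2B\qquad(W\in\K^2).
\]
Differentiating $H\circ h=\mathrm{Id}$ twice, we find
\[
d^2H(LW,LW)=-2(bW_1+aW_2)\,W-L^{-1}(W_1^2A+W_2^2B).
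\]
Substitute $W=L^{-1}z=(sz_1+\alpha z_2,\ tz_2)$ and compare coefficients:
\begin{equation}\label{second}
\begin{aligned}
f_{xx}&=-2s^2b+c_1, &\qquad g_{xx}&=c_2,\\
g_{xy}&=-stb+c_3, &\qquad g_{yy}&=-2t^2a-2t\alpha b+c_4.
\end{aligned}
\end{equation}
Here $c_1,\dots,c_4$ depend only on $F$ and $L$. As $st\neq0$, for each
fixed $L$ the map $(a,b)\mapsto(\beta,r)=(f_{xx},g_{yy})$ is a bijection
of $\K^2$. By Theorem~\ref{charts}, this proves the assertion about
\eqref{param}.

Finally, let $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ be a parameterized curve
in the jet space with $\zeta(0)=0$, transverse to $\Pi_0$, so that
$\zeta_2'(0)\neq0$. Suppose that $dH^{(1)}|_{\Pi_0}$ and the $2$-jet of
$H^{(1)}\circ\zeta$ are known. They determine the whole differential,
which by \eqref{prolong} is
\[
dH^{(1)}=\begin{pmatrix}s&\alpha&0\\0&t&0\\
g_{xx}/s&g_{xy}/s&t/s\end{pmatrix}.
\]
Thus $L$, $g_{xx}$ and $g_{xy}$ are known. The second component of
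$(H^{(1)}\circ\zeta)''(0)$ equals
\[
g_{xx}(\zeta_1')^2+2g_{xy}\zeta_1'\zeta_2'+g_{yy}(\zeta_2')^2+t\zeta_2'',
\]
so $g_{yy}$ is known as well. The second row of \eqref{second} now gives
$b$ and $a$, and Theorem~\ref{charts} shows that $H$ is determined.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{chains}]
The chain defined by a normal chart $h$ is the curve
\[
Y\mapsto h^{(1)}(0,Y,0)=\bigl(\gamma(Y),\ v_2(Y)/v_1(Y)\bigr).
\]
Its tangent vector at the origin is $(\gamma_1',\gamma_2',v_2'/v_1)(0)$.
By Theorem~\ref{charts}, this vector ranges over all vectors with nonzero
second component, that is, over all vectors transverse to $\Pi_0$.

Suppose that the chains of two normal charts $h$ and $\tilde h$ are
tangent. Passing to the coordinates given by $\tilde h$, we may assume
that $F=O(x^2u^2)+O(u^4)$ and $\tilde h=\mathrm{Id}$. Then
$\gamma_1'(0)=v_2'(0)=0$ for $h$, so that
$L=\operatorname{diag}(\kappa_1,\kappa_2)$ and $b=0$ in \eqref{data}.
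The projective map
\[
\hat h(X,Y)=\Bigl(\frac{\kappa_1X}{1-aY},\ \frac{\kappa_2Y}{1-aY}\Bigr)
\]
has the same data \eqref{data}. It takes lines to lines, so for this map
the last bracket in \eqref{rule} vanishes. Moreover, its first component
is $O(X)$, and $w_2=O(P)$. Hence \eqref{rule} gives $N=O(X^2P^2)+O(P^4)$,
and $\hat h$ is a normal chart. By Theorem~\ref{charts}, $h=\hat h$.
Therefore the chain of $h$ is $\{x=u=0\}$, which is the chain of
$\tilde h$.
\end{proof}

\end{document}
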